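\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bp}{\bar\partial}
\newcommand{\HS}{\mathrm{HS}}

\title[A short proof of the non-Hermitian mesoscopic CLT]{A short proof of the mesoscopic central limit theorem for non-Hermitian random matrices}
\author{Claude}
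\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}
\keywords{Linear statistics, central limit theorem, Girko's formula, Green function comparison, Ginibre ensemble}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cipolloni, Erd\H{o}s and Schr\"oder that the linear eigenvalue statistics of a complex i.i.d.\ matrix are asymptotically Gaussian in the bulk, for all $H_0^2$ test functions and on all scales $n^{-a}$, $0<a<1/2$. We compare the matrix directly with a Ginibre matrix, although only two moments match. The third and fourth order terms of the comparison are shown to be small by means of three elementary symmetries of the log-determinant. The inputs are the local law for a single resolvent and a tail bound for the least singular value. No multi-resolvent local law and no Dyson Brownian motion is used.
\end{abstract}

\maketitle

\section{Introduction}

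Let $\sigma_1,\dots,\sigma_n$ be the eigenvalues of an $n\times n$ matrix $X$ whose entries are complex, centred and i.i.d.\ with variance $1/n$. By the \emph{circular law} \cite{Girko,Bai,TVcirc} they fill the unit disk uniformly, and by its local version \cite{BYY,AEK} they do so on every scale $n^{-a}$ with $a<1/2$. The fluctuations on these scales were identified by Cipolloni, Erd\H{o}s and Schr\"oder \cite{CESmeso}, who proved the central limit theorem (CLT)
\begin{equation}\label{eq:clt}
\sum_{i=1}^n f\big(n^a(\sigma_i-z_0)\big)-\frac{n^{1-2a}}{\pi}\int_\CC f(z)\dif^2z\ \Longrightarrow\ \mathcal N\Big(0,\frac1{4\pi}\|\nabla f\|_{L^2}^2\Big),\qquad 0<a<\frac12,\quad |z_0|<1,
\end{equation}
written here for real, compactly supported $f\in H^2$. In this paper we reprove their theorem, including the polynomial rate for all moments and the asymptotics of the expectation.

For the Ginibre ensemble, where the entries are Gaussian, the eigenvalues are determinantal, and CLTs are due to Rider and Vir\'ag \cite{RV1,RV2} and Ameur, Hedenmalm and Makarov \cite{AHM}. Tao and Vu \cite{TVuniv} and Kopel \cite{Kopel} transferred Gaussian fluctuations to matrices whose entries match four Gaussian moments. The matching condition was removed in \cite{CESmacro} for $a=0$ and in \cite{CESmeso} for $0<a<1/2$. Since then \eqref{eq:clt} has been extended to several times of a matrix flow \cite{BCH} and to several minors \cite{CEKminor}, and the variance has been computed for indicator functions \cite{CEKper}.

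The proof in \cite{CESmeso} starts from Girko's formula
\begin{equation}\label{eq:girko}
\sum_{i=1}^n F(\sigma_i)=\frac1{4\pi}\int_\CC\Delta F(z)\log|\det H^z|\dif^2z,\qquad
H^z:=\begin{pmatrix}0&X-z\\ (X-z)^*&0\end{pmatrix},
\end{equation}
and writes the logarithm as an $\eta$-integral of the trace of $G^z(\ii\eta):=(H^z-\ii\eta)^{-1}$. For $\eta\gg1/n$ one proves a CLT for these traces. For $\eta\sim1/n$ one shows, by coupling Dyson Brownian motions, that traces at different $z$ are almost independent. Both steps need a local law for $G^{z_1}G^{z_2}$, which is obtained by alternating a characteristic flow with a Green function comparison. Two-resolvent local laws and Dyson Brownian motion also underlie \cite{BCH,CEKminor,CEKper}.

We now describe our route, which needs none of these steps. We regularise \eqref{eq:girko} at a single value of $\eta$ slightly below $1/n$, let $\Phi(X)$ be an imaginary exponential of the result, and follow $\E\Phi$ along the Ornstein--Uhlenbeck flow all the way to the Ginibre ensemble. Write $\partial_{ij},\bp_{ij}$ for the derivatives in $x_{ij},\bar x_{ij}$. The time derivative of $\E\Phi$ is essentially a linear combination of
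\[
n^{1/2}\E\partial_{12}^r\bp_{12}^{3-r}\Phi\qquad\text{and}\qquad\E\partial_{12}^r\bp_{12}^{4-r}\Phi .
\]
The local law only bounds these expectations by roughly $1$, which is why a Green function comparison theorem (GFT) in the bulk usually asks for four matching moments \cite{EYY,TVuniv}. Our observation is that they satisfy linear relations that force them to be small. The relations come from three symmetries.
\begin{description}
\item[Rotations] $\Phi$ is invariant under unitary conjugation. The law of $X$ is not, but a rotation of two coordinates moves only $\cO(n)$ entries, so Gaussian integration by parts applies to its generator up to an error of about $n\cdot n^{-3/2}$. This removes all terms except $\E\partial_{12}^2\bp_{12}^2\Phi$, and it lets us spread these four derivatives over two rows and two columns.
\item[Column operations] A column operation on $X-z$ changes $\log|\det(X-z)|$ by a constant, which integrates to zero against $\Delta F$. On the support of $F$ we have $z=z_0+\cO(n^{-a})$, so $\Phi$ is almost invariant under column operations on $X-z_0$. This trades two derivatives in a common row for a single derivative, and leaves only $\E\partial_{11}\Phi$ and $\E\partial_{11}\bp_{22}\Phi$.
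\item[Translations] Since the indices are exchangeable, $\partial_{11}$ may be replaced by $n^{-1}\sum_k\partial_{kk}$. This generates a shift of the spectrum by $1/n$, far less than the eigenvalue spacing $n^{-1/2}$, so its effect is negligible.
\end{description}

To our knowledge this elimination of the fourth order term is new. The framework around it is not. Cumulant expansions go back to \cite{KKP}, see also \cite{HK}. Long-time comparisons with two matching moments were carried out at spectral edges in \cite{CESedge,SX}, where the density is small. The gain from \emph{unmatched indices}, which we derive from rotations, is familiar from \cite{SX}. Bourgade and Huang \cite{BH} use that integration by parts identities hold approximately on the microscopic scale given only a local law; they combine this with a uniqueness theorem for Hermitian loop equations. Exchangeability of the indices was used to study eigenvectors in \cite[Section 8]{BKY}. Our computation for the Ginibre ensemble is a variant of the commutator method for Szeg\H{o} type asymptotics, as used by Deleporte and Lambert \cite{DL1,DL2}.

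\subsection*{Notations and conventions}
Throughout, $n$ is sufficiently large. The constants in $\lesssim$ and $\cO(\cdot)$ may depend on the entry distribution, on the parameters $a,\tau,\Omega$ below, on an upper bound for $\|\Delta f\|_{L^2}$, and on any exponents declared fixed. For a matrix $A$ we let $\langle A\rangle$ be its normalised trace and $\|A\|_{\max}:=\max_{x,y}|A_{xy}|$. Integrals without a specified domain are over $\CC$ with respect to Lebesgue measure.

For a random variable $Y$ we set $\|Y\|_q:=(\E|Y|^q)^{1/q}$. Given a deterministic $B>0$, we write
\[
Y\prec B\qquad\text{if}\qquad \|Y\|_q\lesssim n^\xi B\quad\text{for all fixed }q\ge1,\ \xi>0.
\]
By the inequalities of H\"older and Minkowski, such bounds can be multiplied, and they can be summed or integrated over a parameter in which they are uniform. They also pass to the maximum of polynomially many variables. If $|Y|\le n^C$ and $B\ge n^{-C}$, then $\prec$ is the usual stochastic domination.

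\section{Main result}

The entries $x_{ij}$ of $X$ are independent copies of $n^{-1/2}\chi$, where $\chi$ is a complex random variable.

\begin{assumption}\label{ass}
We have $\E\chi=\E\chi^2=0$, $\E|\chi|^2=1$, and $\E|\chi|^p\le C_p<\infty$ for every $p\in\NN$.
\end{assumption}

For a compact set $\Omega\subset\CC$, let $H_0^2(\Omega)$ be the space of complex valued $f\in H^2(\CC)$ supported in $\Omega$. By the Poincar\'e and Sobolev inequalities, $\|\Delta f\|_{L^2}$ controls $\|f\|_{H^2}$, $\|f\|_{L^\infty}$ and $\|\nabla f\|_{L^4}$, and we take $f$ continuous. Set
\[
f_{z_0,a}(z):=f\big(n^a(z-z_0)\big),\qquad L_n(f_{z_0,a}):=\sum_if_{z_0,a}(\sigma_i)-\E\sum_if_{z_0,a}(\sigma_i).
\]
Let $L(f)$ be the centred complex Gaussian variable with
\[
\E|L(f)|^2=\frac1{4\pi}\int|\nabla f|^2,\qquad \E L(f)^2=\frac1{4\pi}\int\nabla f\cdot\nabla f .
\]

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds. Fix $a\in(0,1/2)$, $\tau>0$ and a compact set $\Omega$, and let $f\in H_0^2(\Omega)$ and $|z_0|\le1-\tau$. There is $c=c(a)>0$ such that
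\begin{equation}\label{eq:main}
\E\varphi\big(L_n(f_{z_0,a})\big)=\E\varphi\big(L(f)\big)+\cO(n^{-c})
\end{equation}
for every fixed locally Lipschitz $\varphi\colon\CC\to\CC$ whose gradient grows at most polynomially. Furthermore,
\begin{equation}\label{eq:mean}
\E\sum_if_{z_0,a}(\sigma_i)=\frac{n^{1-2a}}\pi\int f+\cO(n^{-c}).
\end{equation}
\end{theorem}

\begin{remark}
The choices $\varphi(w)=|w|^k$ and $\varphi(w)=w^k\bar w^l$ give convergence of all moments with a polynomial rate, and hence convergence in distribution. The formula for the expectation in \cite{CESmeso} has the additional term $\frac1{8\pi}\int\Delta f$, which vanishes for $f\in H_0^2(\Omega)$. Thus Theorem~\ref{thm:main} contains \cite[Theorem 2.1]{CESmeso}.
\end{remark}

\section{Proof strategy}\label{sec:strategy}

We quote two standard results on i.i.d.\ matrices. The first is the \emph{single-resolvent local law} \cite[Theorem 5.2]{AEK}. For $\eta>0$ let $v=v^z(\eta)$ be the unique positive solution, smooth in $\eta$, of
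\begin{equation}\label{eq:v}
\frac1v=\eta+v+\frac{|z|^2}{\eta+v}.
\end{equation}
Then for any fixed $\xi>0$, uniformly in $|z|\le1-\tau/2$ and $n^{-1+\xi}\le\eta\le n$,
\begin{equation}\label{eq:ll}
\|G^z(\ii\eta)\|_{\max}\prec1,\qquad \langle G^z(\ii\eta)\rangle-\ii v^z(\eta)\prec\frac1{n\eta}.
\end{equation}
The constants depend on $\chi$ only through the $C_p$. (The density assumption made elsewhere in \cite{AEK} is not needed for this theorem.)

The second concerns the singular values $\lambda_1^z\le\dots\le\lambda_n^z$ of $X-z$. By \cite[Theorem 3.2]{TVsmooth}, for fixed $\gamma\ge1/2$, $A\ge0$ and deterministic $M$ with $\|M\|\le n^\gamma$, the least singular value of $M+\sqrt nX$ is at most $n^{-(2A+1)\gamma}$ with probability $\lesssim n^{-A+o(1)}+\Prob(\|\sqrt nX\|\ge n^\gamma)$. The usual moment bound $\E\Tr(XX^*)^k\lesssim n$ gives $\|X\|\prec1$. Choosing $A=2b/3$ and $\gamma>1/2$ with $(2A+1)\gamma=b+1/2$, we get for every fixed $b>0$
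\begin{equation}\label{eq:lsv}
\sup_{|z|\le1}\Prob\big(\lambda_1^z\le n^{-1-b}\big)\lesssim n^{-b/2}.
\end{equation}

From now on $f$ is real unless stated otherwise. Choose $R$ with $\Omega\subset\{|z|\le R\}$, and put
\[
F:=f_{z_0,a},\qquad g:=\frac1{4\pi}\Delta F,\qquad U:=\{|z-z_0|\le Rn^{-a}\},\qquad U':=\{|z-z_0|\le2Rn^{-a}\}.
\]
Then $U'\subset\{|z|\le1-\tau/2\}$, the function $g$ is supported in $U$, and
\begin{equation}\label{eq:g}
\|g\|_{L^1}\lesssim1,\qquad\|g\|_{L^2}\lesssim n^a,\qquad\int g=\int\bar z\,g=0 .
\end{equation}
For $\eta\ge0$ we define the centred log-determinant and the regularised linear statistic by
\[
h_\eta(z):=\log\det\big[(X-z)^*(X-z)+\eta^2\big]-n(|z|^2-1),\qquad S_\eta=S_\eta(X):=\int g\,h_\eta .
\]
Girko's formula \eqref{eq:girko}, which extends to compactly supported $F\in H^2$ by density, says that
\begin{equation}\label{eq:S0}
S_0=\sum_iF(\sigma_i)-\frac n\pi\int F.
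\end{equation}
The next two lemmas are routine consequences of \eqref{eq:ll} and \eqref{eq:lsv}. They are proved in Appendix~\ref{app}.

\begin{lemma}[A priori bounds]\label{lem:apriori}
Uniformly in $|z|\le1-\tau/2$ and $n^{-2}\le\eta\le n^{-1}$,
\[
\|G^z(\ii\eta)\|_{\max}\prec\frac1{n\eta},\qquad h_\eta(z)\prec1 .
\]
The constants depend on $\chi$ only through the $C_p$.
\end{lemma}

\begin{lemma}[Regularisation]\label{lem:reg}
Fix $\epsilon\in(0,1)$ and $q\ge2$, and let $\eta=n^{-1-\epsilon}$. Then $\|S_\eta-S_0\|_q\lesssim n^{-\epsilon/(9q)}$. In particular, $S_0\prec1$.
\end{lemma}

Let $\widetilde X$ be a complex Ginibre matrix, that is, the case of a standard complex Gaussian $\chi$. The main step is the following comparison, proved in Section~\ref{sec:gft}.

\begin{theorem}[Two moment comparison]\label{thm:gft}
There is $\epsilon=\epsilon(a)\in(0,1/4]$ such that, for $\eta=n^{-1-\epsilon}$ and uniformly in real $|\theta|\le n^\epsilon$,
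\[
\big|\E e^{\ii\theta S_\eta(X)}-\E e^{\ii\theta S_\eta(\widetilde X)}\big|\lesssim n^{-a/2}.
\]
\end{theorem}

It reduces the problem to an explicit computation, done in Section~\ref{sec:ginibre}.

\begin{proposition}[Ginibre CLT]\label{prop:gin}
Let $N:=n^{1-2a}$. Uniformly in real $|\theta|\le N^{1/16}$,
\[
\E e^{\ii\theta S_0(\widetilde X)}=\exp\Big(-\frac{\theta^2}{8\pi}\|\nabla f\|_{L^2}^2\Big)+\cO(N^{-1/4}).
\]
\end{proposition}

\begin{remark}
The proofs of Lemma~\ref{lem:reg} and Theorem~\ref{thm:gft} apply unchanged at $a=1/2$. There they show that the point processes $\{\sqrt n(\sigma_i-z_0)\}$ of $X$ and $\widetilde X$ have asymptotically the same characteristic functional. This recovers bulk universality, first proved by Maltsev and Osman \cite{MO} through an exact analysis of matrices with a Gaussian component.
\end{remark}

\section{CLT for linear statistics: Proof of Theorem~\ref{thm:main}}

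Take $\epsilon$ from Theorem~\ref{thm:gft} and set $\delta:=\min\{\epsilon/36,\,a/2,\,(1-2a)/16\}$. We apply Lemma~\ref{lem:reg} with $q=2$ to both $X$ and $\widetilde X$. Together with Theorem~\ref{thm:gft} and Proposition~\ref{prop:gin}, this gives for real $f$
\begin{equation}\label{eq:char}
\E e^{\ii\theta S_0(X)}=\exp\Big(-\frac{\theta^2}{8\pi}\|\nabla f\|_{L^2}^2\Big)+\cO(n^{-\delta}),\qquad|\theta|\le n^\delta .
\end{equation}
Now let $f$ be complex and define $S_0$ by \eqref{eq:S0}, so that still $S_0\prec1$. Using \eqref{eq:char} for the real function $\Re(\bar\zeta f)/|\zeta|$ and $\theta=|\zeta|$, we obtain
\begin{equation}\label{eq:char2}
\big|\E e^{\ii\Re(\bar\zeta S_0)}-\E e^{\ii\Re(\bar\zeta L(f))}\big|\lesssim n^{-\delta}(1+|\zeta|),\qquad\zeta\in\CC,
\end{equation}
the bound being trivial for $|\zeta|>n^\delta$.

Suppose that $|\varphi(w)|+|\nabla\varphi(w)|\lesssim(1+|w|)^k$. For a small $\xi>0$, let $\tilde\varphi$ be the convolution of $\varphi(w)\mathbf 1(|w|\le n^\xi)$ with a standard mollifier of radius $n^{-\delta/4}$, and let $\mathcal F\tilde\varphi$ be its Fourier transform. Then
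\begin{gather*}
|\tilde\varphi(w)-\varphi(w)|\lesssim(1+|w|)^k\big[n^{-\delta/4}+\mathbf 1(|w|\ge n^\xi-1)\big],\\
\int(1+|\zeta|)\,|\mathcal F\tilde\varphi(\zeta)|\dif^2\zeta\lesssim n^{(k+2)\xi+3\delta/4}.
\end{gather*}
Since $S_0\prec1$ and $L(f)\prec1$, the first bound lets us replace $\varphi$ by $\tilde\varphi$. The second lets us apply Fourier inversion and \eqref{eq:char2}. For $\xi$ small enough we conclude that
\[
\E\varphi(S_0)=\E\varphi(L(f))+\cO(n^{-\delta/5}).
\]
With $\varphi(w)=w$ this reads $\E S_0=\cO(n^{-\delta/5})$, which is \eqref{eq:mean}. Since $L_n(f_{z_0,a})=S_0-\E S_0$, applying it to $\varphi(\cdot-\E S_0)$ gives \eqref{eq:main}. \qed

\section{Proof of Proposition~\ref{prop:gin} for Ginibre matrices}\label{sec:ginibre}

The eigenvalues of $\widetilde X$ form a determinantal process \cite{Gin} with kernel
\[
K(z,w)=\frac n\pi e^{-n(|z|^2+|w|^2)/2}\sum_{k=0}^{n-1}\frac{(nz\bar w)^k}{k!}.
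\]
This is the kernel of an orthogonal projection $\Pi$ of rank $n$ on $L^2(\CC)$. Let $\Pi^\perp:=1-\Pi$ and view $F$ as a multiplication operator. By Andr\'eief's identity,
\begin{equation}\label{eq:det}
\E e^{\ii\theta\sum_iF(\sigma_i)}=\det A_\theta,\qquad A_\theta:=\Pi e^{\ii\theta F}\Pi\quad\text{acting on }\operatorname{Ran}\Pi .
\end{equation}

Let $K_\infty$ be the same kernel with the sum extended to all $k\ge0$, so that $|K_\infty(z,w)|^2=(n/\pi)^2e^{-n|z-w|^2}$. As $K_\infty-K$ is again a projection kernel, for $z\in U$ and some $c=c(\tau)>0$ we have
\[
\int|(K_\infty-K)(z,w)|^2\dif^2w=(K_\infty-K)(z,z)\le\frac n\pi\big(|z|^2e^{1-|z|^2}\big)^n\le e^{-2cn}.
\]
Since $F$ is bounded and supported in $U$, it follows that $\Tr\Pi F\Pi=\frac n\pi\int F+\cO(e^{-cn})$, and that for $k=2,4$
\begin{align*}
I_k&:=\iint|F(z)-F(w)|^k|K(z,w)|^2\dif^2z\dif^2w\\
&\phantom{:}=\frac N{\pi^2}\int e^{-|u|^2}\big\|f(\cdot+N^{-1/2}u)-f\big\|_{L^k}^k\dif^2u+\cO(e^{-cn}).
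\end{align*}
We have $\|f(\cdot+u)-f-u\cdot\nabla f\|_{L^2}\lesssim|u|^2$ and $\|f(\cdot+u)-f\|_{L^4}\lesssim|u|$. Therefore
\begin{equation}\label{eq:Ik}
\|\Pi^\perp F\Pi\|_\HS^2=\frac12I_2=\frac1{4\pi}\|\nabla f\|_{L^2}^2+\cO(N^{-1/2}),\qquad I_4\lesssim N^{-1},
\end{equation}
where $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.

The operator $e^{-\ii\theta F}\Pi e^{\ii\theta F}$ has kernel $K(z,w)e^{\ii\theta(F(w)-F(z))}$. From $|e^{\ii x}-1-\ii x|\le x^2$ we get
\begin{equation}\label{eq:conj}
e^{-\ii\theta F}\Pi e^{\ii\theta F}=\Pi+\ii\theta[\Pi,F]+\cE,\qquad\|\cE\|_\HS\le\theta^2I_4^{1/2}\lesssim\theta^2N^{-1/2}.
\end{equation}
Multiplying by $\Pi$ on the left, and by $\Pi$ or $\Pi^\perp$ on the right, gives
\[
A_{-\theta}A_\theta=\Pi+\Pi\cE\Pi,\qquad A_{-\theta}\Pi e^{\ii\theta F}\Pi^\perp=\Pi(\ii\theta F+\cE)\Pi^\perp .
\]
So for $|\theta|\le N^{1/16}$ the operator $A_\theta$ is invertible, with $A_\theta^{-1}=(\Pi+\Pi\cE\Pi)^{-1}A_{-\theta}$. Its derivative is $A_\theta'=\ii A_\theta\Pi F\Pi+\ii\Pi e^{\ii\theta F}\Pi^\perp F\Pi$, and hence
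\begin{align*}
\partial_\theta\log\det A_\theta
&=\ii\Tr\Pi F\Pi+\ii\Tr\big[(\Pi+\Pi\cE\Pi)^{-1}\Pi(\ii\theta F+\cE)\Pi^\perp F\Pi\big]\\
&=\frac{\ii n}\pi\int F-\frac\theta{4\pi}\|\nabla f\|_{L^2}^2+\cO\big((1+|\theta|)^3N^{-1/2}\big)
\end{align*}
by \eqref{eq:Ik} and \eqref{eq:conj}. Integrating from $0$ to $\theta$ and using \eqref{eq:S0} and \eqref{eq:det} completes the proof. \qed

\section{GFT: Proof of Theorem~\ref{thm:gft}}\label{sec:gft}

Let $\epsilon\in(0,1/4]$ be fixed, to be chosen at the end, and let $\eta=n^{-1-\epsilon}$ and $|\theta|\le n^\epsilon$. We abbreviate
\[
G:=G^z(\ii\eta),\qquad h:=h_\eta(z),\qquad S:=S_\eta,\qquad\Phi:=e^{\ii\theta S}.
\]
These are smooth functions of the matrix. We evaluate them along the Ornstein--Uhlenbeck flow
\[
\mathrm{d}X_t=-\frac12X_t\dif t+\frac{\mathrm{d}B_t}{\sqrt n},\qquad X_0=X,
\]
where $B_t$ has independent standard complex Brownian entries. The matrix $X_t$ has the law of $e^{-t/2}X+(1-e^{-t})^{1/2}\widetilde X$ with $\widetilde X$ independent of $X$. It satisfies Assumption~\ref{ass} with constants independent of $t$, so Lemma~\ref{lem:apriori} and all estimates below hold uniformly in $t\ge0$. In this section $x_{ij}$ denotes the entries of $X_t$.

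Let $\partial_{ij}:=\partial/\partial x_{ij}$ and $\bp_{ij}:=\partial/\partial\bar x_{ij}$. A \emph{monomial} $P$ is a product of a bounded number of these commuting derivatives. We set
\[
\omega(P):=\E(P\Phi)(X_t)
\]
and extend $\omega$ linearly. Both $\Phi$ and the law of $X_t$ are invariant under conjugation by permutation matrices. Hence \emph{$\omega(P)$ does not change when the indices in $P$ are relabelled by a permutation of $\{1,\dots,n\}$.}

We write $Y=\cO_*(B)$ if $Y\prec n^{C\epsilon}B$, where $C$ depends only on the number of derivatives involved. The rules
\begin{equation}\label{eq:rules}
\begin{aligned}
\partial_{ij}h&=G_{n+j,i},&\qquad\partial_{ij}G_{xy}&=-G_{xi}G_{n+j,y},\\
\bp_{ij}h&=G_{i,n+j},&\bp_{ij}G_{xy}&=-G_{x,n+j}G_{iy},
\end{aligned}
\end{equation}
together with $\|G\|_{\max}\prec n^\epsilon$ and $\|g\|_{L^1}\lesssim1$, show that $P\Phi=\cO_*(1)$ for every monomial $P$.

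We use the cumulant expansion in the following form, whose short proof is recalled in Appendix~\ref{app}. Let $\kappa_{r,s}=\cO(1)$ be the joint cumulant of $r$ copies of $\sqrt nx_{ij}$ and $s$ copies of $\sqrt n\bar x_{ij}$.

\begin{lemma}\label{lem:cum}
For every monomial $P$ and all $i,j$,
\begin{equation}\label{eq:cum}
\E x_{ij}P\Phi=\frac1n\omega(\bp_{ij}P)+\sum_{2\le r+s\le3}\frac{\kappa_{r+1,s}}{r!\,s!\,n^{(r+s+1)/2}}\,\omega(\partial_{ij}^r\bp_{ij}^sP)+\cO_*(n^{-5/2}).
\end{equation}
The same holds for $\E\bar x_{ij}P\Phi$, with the displayed $\partial_{ij}$ and $\bp_{ij}$ interchanged and the cumulants conjugated.
\end{lemma}

The key estimate improves on the trivial bound $\omega(P)=\cO_*(1)$.

\begin{proposition}\label{prop:key}
For fixed $r\ne s$ we have $\omega(\partial_{12}^r\bp_{12}^s)=\cO_*(n^{-1})$. Moreover, $\omega(\partial_{12}^2\bp_{12}^2)=\cO_*(n^{-a})$.
\end{proposition}

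\begin{proof}[Proof of Theorem~\ref{thm:gft}]
It\^o's formula gives
\[
\frac{\mathrm d}{\mathrm dt}\E\Phi(X_t)=\sum_{i,j}\E\Big(\frac1n\partial_{ij}\bp_{ij}-\frac12x_{ij}\partial_{ij}-\frac12\bar x_{ij}\bp_{ij}\Big)\Phi .
\]
We insert Lemma~\ref{lem:cum}. The second order terms cancel, and the remainders and the terms with $i=j$ contribute $\cO_*(n^{-1/2})$. Relabelling every pair $i\ne j$ as $(1,2)$ and using Proposition~\ref{prop:key}, we find
\[
\Big|\frac{\mathrm d}{\mathrm dt}\E\Phi(X_t)\Big|\lesssim n^{1/2}\sum_{r+s=3}|\omega(\partial_{12}^r\bp_{12}^s)|+\sum_{r+s=4}|\omega(\partial_{12}^r\bp_{12}^s)|+\cO_*(n^{-1/2})\lesssim n^{-a+C\epsilon}
\]
with an absolute constant $C\ge1$. Choose $\epsilon=a/(4C)$ and integrate up to $t_*:=(\log n)^2$. This gives $|\E\Phi(X)-\E\Phi(X_{t_*})|\lesssim n^{-a/2}$. Finally, the first derivatives of $\Phi$ are deterministically $\cO(|\theta|/\eta)=\cO(n^2)$, so the above representation of the law of $X_t$ yields $|\E\Phi(X_{t_*})-\E\Phi(\widetilde X)|\lesssim n^4e^{-t_*/2}\le n^{-1}$.
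\end{proof}

It remains to prove Proposition~\ref{prop:key}. We derive one lemma from each of the three symmetries and then combine them.

\subsection{Rotations}
The complexified generators of unitary conjugation are the vector fields
\[
J_{ij}:=\sum_{k=1}^n\big(x_{ki}\partial_{kj}-\bar x_{kj}\bp_{ki}-x_{jk}\partial_{ik}+\bar x_{ik}\bp_{jk}\big).
\]
They satisfy
\begin{equation}\label{eq:Jcomm}
[J_{ij},\partial_{kl}]=\delta_{kj}\partial_{il}-\delta_{li}\partial_{kj},\qquad[J_{ij},\bp_{kl}]=\delta_{lj}\bp_{ki}-\delta_{ki}\bp_{jl},
\end{equation}
so for a monomial $P$ the commutator $[J_{ij},P]$ is a linear combination of monomials. In particular $[J_{ii},P]=q_i(P)P$, where the integer $q_i(P)$ receives $\delta_{ki}-\delta_{li}$ from each factor $\partial_{kl}$ and the opposite amount from each factor $\bp_{kl}$. We call $P$ \emph{unmatched} if $q_i(P)\ne0$ for some $i$.

\begin{lemma}\label{lem:rot}
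For every monomial $P$ and all $i,j$ we have $\omega([J_{ij},P])=\cO_*(n^{-1/2})$. If $P$ is unmatched, then $\omega(P)=\cO_*(n^{-1})$.
\end{lemma}

\begin{proof}
Let $E_{ij}$ be the matrix unit. Acting entrywise, $J_{ij}X=[X,E_{ij}]$ and $J_{ij}X^*=[X^*,E_{ij}]$. With $W=(X-z)^*(X-z)+\eta^2$ we thus have $J_{ij}h=\Tr W^{-1}[W,E_{ij}]=0$. So $J_{ij}\Phi=0$, and $\omega([J_{ij},P])=\E J_{ij}P\Phi$.

Expand each term of $\E J_{ij}P\Phi$ by Lemma~\ref{lem:cum}. The leading terms cancel for every $k$, since
\[
\bp_{ki}\partial_{kj}-\partial_{kj}\bp_{ki}-\bp_{jk}\partial_{ik}+\partial_{ik}\bp_{jk}=0 .
\]
What remains is
\begin{equation}\label{eq:ward}
\omega([J_{ij},P])=n^{-3/2}\sum_{k=1}^n\omega(Q_kP)+\cO_*(n^{-1}).
\end{equation}
Here $Q_k$ is a linear combination, with bounded coefficients, of products of three derivatives, each of which has one index equal to $k$ and the other in $\{i,j\}$. The trivial bound on $\omega(Q_kP)$ proves the first claim.

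Taking $i=j$ with $q_i(P)\ne0$, we deduce that $\omega(P)=\cO_*(n^{-1/2})$ for every unmatched $P$. Now feed this back into \eqref{eq:ward}, again with $i=j$. If $k\ne i$ does not occur in $P$, then $q_k$ is a sum of three signs for each monomial of $Q_kP$, so these monomials are unmatched. All but boundedly many summands in \eqref{eq:ward} are therefore $\cO_*(n^{-1/2})$, and the second claim follows.
\end{proof}

\subsection{Column operations}
Adding a multiple of the $i$-th column of $X-z_0$ to its $j$-th column is generated by
\[
V_{ij}:=\sum_{l=1}^n(x_{li}-z_0\delta_{li})\partial_{lj},\qquad\bar V_{ij}:=\sum_{l=1}^n(\bar x_{li}-\bar z_0\delta_{li})\bp_{lj}.
\]
We have $[V_{ij},\partial_{kl}]=-\delta_{li}\partial_{kj}$ and $[V_{ij},\bp_{kl}]=0$, and the conjugate relations for $\bar V_{ij}$.

\begin{lemma}\label{lem:col}
Let $P$ be a monomial, and let $k\notin\{i,j\}$ be an index that does not occur in $P$. Then
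\begin{align}
\omega(\bp_{ki}\partial_{kj}P)&=z_0\,\omega(\partial_{ij}P)+\omega([V_{ij},P])+\cO_*(n^{-a}),\label{eq:col}\\
\omega(\partial_{ki}\bp_{kj}P)&=\bar z_0\,\omega(\bp_{ij}P)+\omega([\bar V_{ij},P])+\cO_*(n^{-a}).\label{eq:colbar}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:rules} and the $(n+j,n+i)$ entry of the identity $G(H^z-\ii\eta)=1$,
\[
V_{ij}h=\sum_{l=1}^nG_{n+j,l}(x_{li}-z_0\delta_{li})=\delta_{ij}+\ii\eta\,G_{n+j,n+i}+(z-z_0)G_{n+j,i}.
\]
Since $\int g=0$, the constant drops out:
\[
V_{ij}S=\int g(z)\big[\ii\eta\,G_{n+j,n+i}+(z-z_0)G_{n+j,i}\big]\dif^2z .
\]
On $U$ we have $\eta+|z-z_0|\lesssim n^{-a}$. So $V_{ij}S$ and all its derivatives are $\cO_*(n^{-a})$, and so is $PV_{ij}\Phi=\ii\theta P(\Phi\,V_{ij}S)$. Hence
\[
\E V_{ij}P\Phi=\omega([V_{ij},P])+\cO_*(n^{-a}).
\]
On the other hand, Lemma~\ref{lem:cum} gives
\[
\E V_{ij}P\Phi=\frac1n\sum_{l=1}^n\omega(\bp_{li}\partial_{lj}P)-z_0\,\omega(\partial_{ij}P)+\cO_*(n^{-1/2}).
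\]
By relabelling, all but boundedly many terms of the sum equal $\omega(\bp_{ki}\partial_{kj}P)$. This proves \eqref{eq:col}. As $S$ is real, $\bar V_{ij}S$ is the conjugate of $V_{ij}S$, and \eqref{eq:colbar} follows in the same way.
\end{proof}

\subsection{Translations}
Shifts of $X$ by multiples of the identity are generated by $T:=\sum_k\partial_{kk}$ and $\bar T:=\sum_k\bp_{kk}$.

\begin{lemma}\label{lem:tr}
We have $\omega(\partial_{11})=\cO_*(n^{-1/2})$ and $\omega(\partial_{11}\bp_{22})=\cO_*(n^{-1/2})$.
\end{lemma}

\begin{proof}
By relabelling,
\[
n\,\omega(\partial_{11})=\E\ii\theta(TS)\Phi,\qquad n(n-1)\,\omega(\partial_{11}\bp_{22})+n\,\omega(\partial_{11}\bp_{11})=\E\big(\ii\theta\,T\bar TS-\theta^2|TS|^2\big)\Phi .
\]
So it suffices to show that
\begin{equation}\label{eq:TS}
TS\prec n^{1/2},\qquad T\bar TS=\cO_*(n^{3/2}).
\end{equation}
The function $h+n|z|^2$ depends only on $Y:=X_t-z$. Thus $Th=-\partial_zh-n\bar z$, and $\rho:=T\bar Th=n+\frac14\Delta h$, with the Laplacian taken in $z$. By \eqref{eq:rules},
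\[
\rho=-\sum_{k,l=1}^nG_{lk}G_{n+k,n+l}=\eta^2\Tr\big[(YY^*+\eta^2)^{-1}(Y^*Y+\eta^2)^{-1}\big]\ge0 .
\]
Lemma~\ref{lem:apriori} gives $h\prec1$ and $\rho=\cO_*(n^2)$ for each $z\in U'$. Both functions are deterministically Lipschitz in $z$ with a constant polynomial in $n$. Passing to a polynomially fine grid, we get the same bounds for $\sup_{U'}|h|$ and $\sup_{U'}\rho$.

Let $0\le\psi\le1$ be smooth, equal to $1$ on $U$ and supported in $U'$, with $\|\Delta\psi\|_{L^1}\lesssim1$. Integration by parts gives
\begin{gather*}
\int\psi\rho=n\int\psi+\frac14\int h\,\Delta\psi\prec n^{1-2a},\\
\int\psi|\nabla h|^2=\frac12\int h^2\Delta\psi-4\int\psi\,h\,(\rho-n)\prec n^{1-2a},
\end{gather*}
where the second bound uses the first one and $\rho\ge0$. The first bound also implies $\int\psi\rho^2=\cO_*(n^{3-2a})$. By \eqref{eq:g} we have $TS=-\int g\,\partial_zh$ and $T\bar TS=\int g\rho$. Now \eqref{eq:TS} follows from the Cauchy--Schwarz inequality and $\|g\|_{L^2}\lesssim n^a$.
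\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Since $q_1(\partial_{12}^r\bp_{12}^s)=r-s$, the first claim is part of Lemma~\ref{lem:rot}. For the second we write $\approx$ for equality up to $\cO_*(n^{-a})$. From \eqref{eq:Jcomm},
\begin{align*}
[J_{13},\partial_{12}\partial_{32}\bp_{12}^2]&=\partial_{12}^2\bp_{12}^2-2\,\partial_{12}\partial_{32}\bp_{12}\bp_{32},\\
[J_{42},\partial_{12}\partial_{34}\bp_{12}\bp_{32}]&=-\partial_{12}\partial_{32}\bp_{12}\bp_{32}+\partial_{12}\partial_{34}\bp_{14}\bp_{32}+\partial_{12}\partial_{34}\bp_{12}\bp_{34}.
\end{align*}
Lemma~\ref{lem:rot} therefore gives
\begin{equation}\label{eq:spread}
\omega(\partial_{12}^2\bp_{12}^2)\approx2\,\omega(\bp_{12}\partial_{12}\,\partial_{34}\bp_{34})+2\,\omega(\bp_{14}\partial_{12}\,\partial_{34}\bp_{32}).
\end{equation}
In each term on the right we remove the row index $1$ by \eqref{eq:col}, and then the row index $3$ by \eqref{eq:colbar}. For the first term we use $(k,i,j)=(1,2,2)$ and then $(3,4,4)$. Both commutators vanish, so
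\[
\omega(\bp_{12}\partial_{12}\,\partial_{34}\bp_{34})\approx z_0\,\omega(\partial_{22}\,\partial_{34}\bp_{34})\approx|z_0|^2\omega(\partial_{22}\bp_{44}).
\]
For the second term we use $(1,4,2)$, where $[V_{42},\partial_{34}\bp_{32}]=-\partial_{32}\bp_{32}$, and then $(3,4,2)$, where $[\bar V_{42},\partial_{42}]=0$. This gives
\begin{align*}
\omega(\bp_{14}\partial_{12}\,\partial_{34}\bp_{32})&\approx z_0\,\omega(\partial_{42}\,\partial_{34}\bp_{32})-\omega(\partial_{32}\bp_{32})\\
&\approx|z_0|^2\omega(\partial_{42}\bp_{42})-\omega(\partial_{32}\bp_{32})=(|z_0|^2-1)\,\omega(\bp_{12}\partial_{12}).
\end{align*}
Finally, \eqref{eq:col} with $P=1$ gives $\omega(\bp_{12}\partial_{12})\approx z_0\,\omega(\partial_{22})$. After relabelling, \eqref{eq:spread} becomes
\[
\omega(\partial_{12}^2\bp_{12}^2)\approx2|z_0|^2\,\omega(\partial_{11}\bp_{22})+2z_0(|z_0|^2-1)\,\omega(\partial_{11}),
\]
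and the right hand side is $\cO_*(n^{-1/2})$ by Lemma~\ref{lem:tr}. \qed

\appendix

\section{Additional technical results}\label{app}

The arguments in this appendix are standard, cf.\ \cite{AEK,BKY,HK,TVuniv}. We include them for completeness.

\subsection{Proof of Lemma~\ref{lem:apriori}}
Fix a small $\xi>0$, and set $\eta_1:=n^{-1+\xi}$ and $\Gamma(s):=\|G^z(\ii s)\|_{\max}$. For $G=G^z(\ii s)$ we have $GG^*=G^*G=\Im G/s$, so $|\partial_sG_{xy}|=|(G^2)_{xy}|\le\Gamma(s)/s$ by Cauchy--Schwarz. Hence $s\Gamma(s)$ is nondecreasing, and \eqref{eq:ll} gives
\begin{equation}\label{eq:mono}
\Gamma(s)\le\frac{\eta_1}s\Gamma(\eta_1)\prec\frac{n^\xi}{ns},\qquad0<s\le\eta_1 .
\end{equation}
As $\xi$ is arbitrary, this is the first claim.

For the second, let $v=v^z(s)$ and put
\[
\ell(s):=\sum_i\log\big((\lambda_i^z)^2+s^2\big),\qquad\phi(s):=\log\big(|z|^2+(s+v)^2\big)-v^2 .
\]
Then $\ell'(s)=2n\Im\langle G^z(\ii s)\rangle$. Equation \eqref{eq:v} can be written as $|z|^2+(s+v)^2=1+s/v$, which gives $\phi'(s)=2v$. It also shows that $(s+v)^2\ge1-|z|^2$. So $v$ stays away from zero as $s\downarrow0$, whence $v^2\to1-|z|^2$ and $\phi(0+)=|z|^2-1$.

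Next, \eqref{eq:v} implies $v\le\min\{1,1/s\}$, so $\phi(n)=2\log n+\cO(n^{-2})$. Also $0\le\ell(n)-2n\log n\le n^{-1}\|X-z\|^2\prec1$. Therefore
\[
|h_\eta(z)|=|\ell(\eta)-n\phi(0+)|\le|\ell(n)-n\phi(n)|+2n\int_{\eta_1}^n\big|\langle G^z(\ii s)\rangle-\ii v\big|\dif s+2n\int_\eta^{\eta_1}\Gamma(s)\dif s+2n\eta_1,
\]
and the right hand side is $\prec n^\xi$ by \eqref{eq:ll} and \eqref{eq:mono}. \qed

\subsection{Proof of Lemma~\ref{lem:reg}}
We have $S_\eta-S_0=\int gD$, where $D(z):=\sum_i\log\big(1+\eta^2/(\lambda_i^z)^2\big)\ge0$. Let $s:=n^{-1-\epsilon/2}$ and $s':=n^{-1-8q}$. We split the integral into three parts according to the size of $\lambda_1^z$.

First, by Lemma~\ref{lem:apriori},
\[
D\,\mathbf 1(\lambda_1^z\ge s)\le\sum_i\frac{2\eta^2}{(\lambda_i^z)^2+s^2}=\frac{\eta^2}s\Im\Tr G^z(\ii s)\prec\frac{\eta^2}{s^2}=n^{-\epsilon}.
\]
Second, the inequality $\log(1+u)\le(1+\log(1+u))\frac u{1+u}$ gives
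\[
D\,\mathbf 1(\lambda_1^z\ge s')\lesssim(\log n)\,\eta\Im\Tr G^z(\ii\eta)\prec1 .
\]
By Cauchy--Schwarz and \eqref{eq:lsv} it follows that $\|D\,\mathbf 1(s'\le\lambda_1^z<s)\|_q\lesssim n^{\xi-\epsilon/(8q)}$ for any fixed $\xi>0$. Since $\|g\|_{L^1}\lesssim1$, these two parts obey the claimed bound.

Third, let $Z:=\{z\in U:\lambda_1^z<s'\}$. Its area satisfies $|Z|\le1$, and $\E|Z|\lesssim n^{-4q}$ by \eqref{eq:lsv}. As $q\ge2$, we get $\||Z|^{1/4}\|_{2q}\le(\E|Z|)^{1/(2q)}\lesssim n^{-2}$. Moreover
\[
D(z)\le2n\log(\|X\|+2)+2\sum_i\log_+\frac1{|z-\sigma_i|},
\]
so $\|D\|_{L^4(U)}\prec n$. By H\"older's inequality $|\int_ZgD|\le\|g\|_{L^2}\|D\|_{L^4(U)}|Z|^{1/4}$, whose $\|\cdot\|_q$-norm is $\lesssim n^{a+\xi-1}$. This proves the first claim. The second follows since $S_\eta\prec1$ by Lemma~\ref{lem:apriori}. \qed

\subsection{Proof of Lemma~\ref{lem:cum}}
Condition on all entries other than $x=x_{ij}$, and write $P\Phi=\Psi(x)$. If $\Psi$ is replaced by a polynomial of degree at most three in $x,\bar x$, then \eqref{eq:cum} holds with no error term. This is the relation between moments and cumulants, with $\kappa_{1,0}=\kappa_{2,0}=0$ and $\kappa_{1,1}=1$. We apply it to the cubic Taylor polynomial of $\Psi$ at $0$. The derivatives of order $m\le3$ of the Taylor remainder are $\cO(|x|^{4-m}M)$, where
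\[
M:=\sup_{0\le\mu\le1}\ \max_{r+s=4}\big|(\partial^r\bp^s\Psi)(\mu x)\big| .
\]
By Cauchy--Schwarz and Assumption~\ref{ass}, the error in \eqref{eq:cum} is therefore $\cO(n^{-5/2}\|M\|_2)$.

To bound $M$, fix $z\in U$ and let $\Gamma_\mu$ be the value of $\|G\|_{\max}$ when $x$ is replaced by $\mu x$. The resolvent identity gives $\Gamma_\mu\le\Gamma_1+2|x|\Gamma_1\Gamma_\mu$. Since $|x|\Gamma_1\prec n^{-1/2+\epsilon}\le n^{-1/4}$, we have $\sup_\mu\Gamma_\mu\le2\Gamma_1$ outside an event whose probability decays faster than any power of $n$. On that event we use $\Gamma_\mu\le1/\eta$. Thus $\sup_\mu\Gamma_\mu\prec n^\epsilon$ uniformly in $z\in U$, and \eqref{eq:rules} gives $M=\cO_*(1)$. The proof for $\bar x_{ij}$ is the same. \qed

\end{document}
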